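# INTENSITY PROCESS AND TRANSITION DENSITIES: WHEN DOES A SAMPLED MARKOV PROCESS HAVE A DEFAULT INTENSITY?

Claude

*Autonomous unpublished manuscript*

Let $X$ be a Hunt process that is observed only at random times, and let $\tau$ be its hitting time of a Borel set or, more generally, a Markovian default time. Does $\tau$ have an intensity? Guo and Zeng (2008) computed its compensator under structural assumptions on the sampling and an absolute continuity hypothesis.

We remove these assumptions from the formula and show that, under discrete sampling, an intensity exists whenever $X$ has transition densities. This condition is also necessary if the observer is told $X_\tau$ in advance, or if $X$ has a reference measure. A counterexample shows that it is not necessary in general. We also give necessary and sufficient conditions for sampling along an arbitrary closed random set, and for the barrier crossing of an arbitrary real Lévy process.

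## 1. Introduction

The question studied here comes from credit risk. The state $X$ of a firm is a Markov process, the firm defaults when $X$ enters a given set, and the market sees only occasional values of $X$ and whether default has occurred. Reduced-form pricing requires the default time to have an intensity in the filtration of the market. We determine when it does.

*Compensator and intensity.* Let $\tau$ be a positive random variable and let $\mathbb F=(\mathcal F_t)$ be the filtration of the observations. As in Guo and Zeng [13], $\mathbb G\supset\mathbb F$ denotes any filtration for which $\tau$ is a stopping time and

$$\mathcal G_t\cap\{t<\tau\}=\mathcal F_t\cap\{t<\tau\}.\tag{1}$$

All filtrations satisfy the usual hypotheses. The *compensator* $\Lambda$ of $\tau$ is the $\mathbb G$-dual predictable projection of $1_{\{\tau\le t\}}$. If $d\Lambda_t=\lambda_t\,dt$, then $\lambda$ is the *intensity* of $\tau$. Given $\mathbb F$-stopping times $S$ and $T$, we say that $\mathbb F$ *jumps locally* from $S$ to $T$ if, for all $t$,

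$$\mathcal F_t\cap\{S\le t<T\}=\mathcal F_S\cap\{S\le t<T\}.\tag{2}$$

### 1.1. Problems and previous work

*Problem 1: Existence of the intensity between samples.* Duffie and Lando [8] found an intensity for a noisily sampled Brownian motion. Theorem 1.2 of [13] treats a strong Markov process under (2). It requires that $X_S$ be observed, that $T-S$ have a prescribed functional form, and that a conditional survival function $f$ be absolutely continuous. The resulting compensator has a term involving the law of $T$, so existence of the intensity must still be checked in each model.

Janson, M'Baye and Protter [15] characterized, by the clock of the Lévy system, the semimartingale Hunt processes whose totally inaccessible times all have intensities. This does not cover a default that is predictable under full information. Further results concern diffusions with continuous noisy observation [4], level crossings of diffusions [21], Lévy processes of finite variation [7], and barrier crossing under full information [12].

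*Problem 1A: Absolute continuity of hitting times.* Geman [9] proved that hitting times of stationary processes have densities, and our Lemma 2.1 is a Markovian form of that averaging principle. For processes with dual transition densities, excursion theory gives the joint law of the hitting time and place (Getoor and Sharpe [10]; see also [16]). Monrad [17] studied hitting times of points for Lévy processes. We need a result without duality, and we need its converse.

*Problem 1B: Lévy barriers.* Doney and Rivero [6] showed that the first passage time has a density if the process does not creep. They settled the spectrally one-sided case by the ballot theorem and noted the lack of a general result for creeping processes. Under a regularity assumption, a criterion for almost every level can be read off from [5, Theorem 3] and [11, Remark 3.1].

*Problem 2: Accumulating samples.* Condition (2) says nothing at a time that is a limit of earlier sampling times. Such times occur, for example, when $X$ is reported whenever it visits a given set.

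### 1.2. Our approach and main results

We average over the time that remains until default. This spreads the law of $\tau$ along the time axis, provided that the position of $X$ does not act as a clock.

*Main results.* Throughout, $X$ is a Hunt process with infinite lifetime on a locally compact separable metric space $E$. It has laws $P_x$, a Borel transition function $P_t$, and resolvent $R=\int_0^\infty e^{-t}P_t\,dt$. It is strong Markov for a filtration $\mathbb H=(\mathcal H_t)$, which may be larger than its natural filtration. We write $P$ for the law with an arbitrary initial distribution, and $X_\infty$ is an extra point. A *null* set of real numbers is a Borel set of Lebesgue measure zero.

An $\mathbb H$-stopping time $\tau$ is a *default time* if, for each $\mathbb H$-stopping time $S$:

> (M) On $\{S<\tau\}$, the conditional law of $(\tau-S,X_\tau)$ given $\mathcal H_S$ is the $P_{X_S}$-law of $(\tau,X_\tau)$.

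Hitting times $\inf\{t>0:X_t\in D\}$ of Borel sets are default times, as are all stopping times of $X$ satisfying Assumption (A) of [13]. So are the *Cox times* $\inf\{t:A_t\ge\eta\}$, where $A$ is a finite additive functional and $\eta$ is an independent standard exponential variable. For a Cox time, the default indicator is adjoined to the filtration. We say that $\tau$ *has a density* if its law is absolutely continuous on $(0,\infty)$.

Recall Meyer's hypothesis of a reference measure:

> (L) There is a $\sigma$-finite measure $m$ such that $R(y,\cdot)\ll m$ for all $y\in E$.

**THEOREM 1.1.** *Fix $x\in E$. The following are equivalent.*

(a) *$X$ has transition densities from $x$: there is a $\sigma$-finite measure $m$, possibly depending on $x$, with $P_t(x,\cdot)\ll m$ for all $t>0$.*

(b) *The map $t\mapsto P_t(x,\cdot)$ is continuous in total variation on $(0,\infty)$.*

(c) *Under $P_x$, for every default time $\tau$, the conditional law of $\tau$ given $X_\tau$ is a.s. absolutely continuous on $(0,\infty)$.*

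(d) *The property in* (c) *holds for the exit times from the closed balls centered at $x$.*

*They imply:*

(e) *Every default time has a density under $P_x$.*

*Under* (L)*, all five conditions are equivalent.*

The next theorem strengthens Theorem 1.2 of [13]. Suppose that (1) and (2) hold. Using a regular conditional law, put

$$Q(dt)=P(\tau\in dt,\ S<\tau\le T\mid\mathcal F_S),\qquad \bar Q(t)=P(S<t\le\tau\wedge T\mid\mathcal F_S),\qquad 0<t<\infty.$$

**THEOREM 1.2.** (i) *For any positive random variable $\tau$,*

$$1_{(S,T]}\,d\Lambda_t=1_{\{S<t\le\tau\wedge T\}}\frac{Q(dt)}{\bar Q(t)}.\tag{3}$$

*Moreover, $\tau$ has an intensity on $(S,T]$ if and only if $Q$ is a.s. absolutely continuous.*

(ii) *Let $\tau$ be a positive default time and $S$ an $\mathbb H$-stopping time. The intensity exists on $(S,T]$ in each of the following cases:*

- *$\mathcal F_S\subset\mathcal H_S$, and $\tau$ has a density under every $P_y$;*
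- *$\mathcal F_S\subset\mathcal H_S\vee\sigma(X_\tau)$, and $X$ has transition densities from every point.*

Formula (3) is a local version of Jacod's formula for point processes [14]. The new content is the existence statement, which places no condition on $T$ beyond (2), does not require that $X_S$ be observed, and makes no assumption on $f$.

A *discrete sampling* is a sequence of $\mathbb H$-stopping times $0=T_0\le T_1\le\cdots$ that tends to infinity and increases strictly while finite. The filtration $\mathbb F$ is then generated by the marked point process $(T_n,X_{T_n})$. An *insider* knows in addition $X_\tau$ at time $0$.

**COROLLARY 1.1.** *$X$ has transition densities from every point if and only if, for every starting point and every discrete sampling, every positive default time has an intensity for the insider. Under* (L)*, the same equivalence holds for the ordinary observer.*

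For Problem 2, let $M$ be an $\mathbb H$-optional closed random set containing $0$, and put

$$g_t=\max(M\cap[0,t]),\qquad d_r=\inf(M\cap(r,\infty)),\qquad M^-=\{t>0:g_{t-}=t\}.$$

Thus $M^-$ consists of the times at which samples accumulate from the left. Call $\mathbb F\subset\mathbb H$ a *sampling filtration along $M$* if $(g_t,X_{g_t})$ is $\mathbb F$-adapted and $\mathbb F$ jumps locally from $r$ to $d_r$ for each $r\ge0$. The filtration generated by $(g_t,X_{g_t})$ is one (Section 2.3). Let $Q_r$ be the measure $Q$ for $S=r$ and $T=d_r$.

Let $\tau>0$ be the hitting time of a Borel set $D$. Choose a Borel set $\Gamma$ such that, $P$-a.s., $X_\tau\in\Gamma$ on $\{\tau<\infty\}$ and $X_t\notin\Gamma$ for $0<t<\tau$. If $D$ is closed, take $\Gamma=D$. In general, take a Borel version of its fine closure [3, Sections I.11 and II.4].

Let $(U,K)$ be a Lévy system [1]: $U$ is a continuous additive functional, and the jump measure of $X$ has compensator $K(X_{t-},dy)\,dU_t$. After adding $t$ to $U$ and rescaling $K$, the Radon–Nikodym theorem for additive functionals [1] gives $dt=a(X_t)\,dU_t$ for a function $a\ge0$. With $P$ fixed, $a$ and $K$ may be taken Borel. For Lévy processes one may take $U_t=t$ and $a=1$.

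**THEOREM 1.3.** *For a sampling filtration along $M$, the hitting time $\tau$ has an intensity if and only if each $Q_r$ with rational $r\ge0$ is a.s. absolutely continuous and*

$$P\big(\tau\in M^-,\ X_{\tau-}\in\Gamma\cup\{a=0\}\big)=0.\tag{4}$$

*The condition on the $Q_r$ holds automatically if $\tau$ has a density under every $P_y$, and in particular if $X$ has transition densities from every point. The intensity is given by* (3) *on each $(r,d_r]$, and equals $K(X_{t-},\Gamma)/a(X_{t-})$ at almost every $t\in M^-\cap(0,\tau]$.*

Next let $X$ be a real Lévy process and $\tau=\inf\{t>0:X_t<0\}$. We say that $X$ *creeps* if $P_x(X_\tau=0)>0$ for some $x>0$. Let $s(x)$ be the mass of the singular part of $P_x(\tau\in\cdot)$ on $(0,\infty)$.

**THEOREM 1.4.** (i) *Suppose that $X$ does not creep, or that $X_t$ has a Lebesgue density for every $t>0$. Then $s\equiv0$, and $\tau$ has an intensity for every $x>0$ and every discrete sampling.*

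(ii) *In every other case, $s(x)\to1$ as $x\downarrow0$. If $X$ is sampled at the times of an independent Poisson process, then $\tau$ has no intensity, whatever the starting point $x>0$ and the sampling rate.*

It is natural to conjecture that (e) implies (a) without (L). This is false, even for Lévy processes on the line.

**THEOREM 1.5.** *There is a subordinator such that $P_t(0,\cdot)\perp R(0,\cdot)$ for every $t>0$, while every default time has a density under every $P_x$. It does not have transition densities, yet every positive default time has an intensity under every discrete sampling.*

*Organization of the paper.* Section 2 proves the theorems in order, Section 3 gives examples, and Section 4 states what remains open. The Appendix proves an estimate on random measures used for Theorem 1.5.

## 2. Proofs and discussions of main results

### 2.1. Proof of Theorem 1.1

*An averaging lemma.* Call a Borel set $B\subset(0,\infty)\times E$ *time-null* if all its sections $\{t:(t,y)\in B\}$ are null. By disintegration, the property in (c) says that $P_x((\tau,X_\tau)\in B)=0$ for every time-null $B$. The function $\varphi_B$ below is universally measurable, which suffices for Fubini's theorem.

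**LEMMA 2.1.** *Let $\tau$ be a default time, let $B\subset(0,\infty)\times E$ be Borel, and put $\varphi_B(s,y)=P_y((s+\tau,X_\tau)\in B)$. Then*

$$E_x\{\tau;\ (\tau,X_\tau)\in B\}\le\int_0^\infty E_x\{\varphi_B(s,X_s)\}\,ds.\tag{5}$$

PROOF. The left side equals $\int_0^\infty P_x(s<\tau,\ (\tau,X_\tau)\in B)\,ds$. By (M), the integrand is $E_x\{1_{\{s<\tau\}}\varphi_B(s,X_s)\}$. $\square$

*Proof that* (a) *implies* (c). We use only that $P_t(x,\cdot)\ll m$ for almost every $t$. If $B$ is time-null, Fubini's theorem gives $\int_0^\infty\varphi_B(s,y)\,ds=0$ for every $y$. Hence, for almost every $s$, the function $\varphi_B(s,\cdot)$ vanishes $m$-a.e. The right side of (5) is therefore zero, which proves (c). Clearly (c) implies (d) and (e).

*Proof that* (d) *implies* (a). We show that

$$P_t(x,\cdot)\ll R(x,\cdot)\qquad\text{for all }t>0.\tag{6}$$

Suppose that $R(x,A)=0$. Let $\tau_n$ be the exit time from the closed ball of radius $1/n$ about $x$, so that $\tau_n>0$ a.s. By the strong Markov property, $R(X_{\tau_n},A)=0$ a.s. on $\{\tau_n<\infty\}$. The set

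$$\{(s,y):0<s<t,\ R(y,A)=0,\ P_{t-s}(y,A)>0\}$$

is time-null. Thus (d) yields

$$P_x(\tau_n<t,\ X_t\in A)=E_x\{1_{\{\tau_n<t\}}P_{t-\tau_n}(X_{\tau_n},A)\}=0.$$

It also yields $P_x(\tau_n=t)=0$. So a.s. on $\{X_t\in A\}$ we have $\tau_n>t$ for all $n$, that is, $X\equiv x$ on $[0,t]$. If this event had positive probability, we would have $x\in A$ and $R(x,A)>0$, a contradiction. This proves (6).

Together with the previous paragraph, this shows that domination for almost every $t$ already implies (a).

*Equivalence of* (a) *and* (b). This is a version of Plessner's theorem on translates of measures. If (b) holds and $R(x,A)=0$, then $P_t(x,A)=0$ for almost every $t$, hence for every $t>0$. This gives (a).

Conversely, let $\mu=f\cdot R(x,\cdot)$ with $f$ bounded, and set $\xi(s)=e^{-s}f(X_s)1_{\{s\ge0\}}$. The Markov property gives

$$\|\mu P_h-\mu\|\le E_x\int|\xi(s-h)-\xi(s)|\,ds.$$

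The right side tends to $0$ as $h\downarrow0$, by continuity of translations in $L^1$ and dominated convergence. Since $P_h$ is a contraction, $\|\mu P_h-\mu\|\to0$ for every finite $\mu\ll R(x,\cdot)$. By (6), this applies to $\mu=P_s(x,\cdot)$. Contraction then gives uniform continuity of $t\mapsto P_t(x,\cdot)$ on $[s,\infty)$.

*Proof that* (e) *implies* (a) *under* (L). Suppose that (a) fails. We construct a Cox time without a density. We work in the natural filtration and take $m$ to be a probability measure.

*Step 1: An excessive function with singular decay.* Choose an increasing sequence of finite partitions that generates the Borel sets, and let $B_n(z)$ be the cell containing $z$. With $0/0=0$, put

$$u_0(y,z)=\liminf_n\frac{R(y,B_n(z))}{m(B_n(z))},\qquad u(\cdot,z)=\lim_{t\downarrow0}e^{-t}P_tu_0(\cdot,z).$$

By martingale convergence, $u_0(y,\cdot)$ is a density of $R(y,\cdot)$. By Fatou's lemma, $e^{-t}P_tu_0(\cdot,z)\le u_0(\cdot,z)$. So the second limit is increasing, $u(\cdot,z)$ is 1-excessive, and $u(y,\cdot)$ is again a density of $R(y,\cdot)$.

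The function $F_z(t)=e^{-t}P_tu(\cdot,z)(x)$ is nonincreasing and right-continuous, and

$$\int_BF_z(t)\,m(dz)=\int_t^\infty e^{-s}P_s(x,B)\,ds.$$

In particular, $F_z(0)<\infty$ for $m$-a.e. $z$. If $-dF_z$ were absolutely continuous on $(0,\infty)$ for $m$-a.e. $z$, we would get $P_t(x,\cdot)\ll m$ for almost every $t$, and hence (a). So there are a point $z$ with $F_z(0)<\infty$, a number $t_0>0$, and a bounded null set $N\subset(0,\infty)$ such that $-dF_z$ charges $t_0+N$.

*Step 2: A Doob–Meyer decomposition.* Put

$$\psi=e^{-t_0}P_{t_0}u(\cdot,z),\qquad \Phi_t=e^{-t}u(X_t,z),\qquad Z_t=e^{-t}\psi(X_t).$$

Both $\Phi$ and $Z$ are nonnegative càdlàg $P_x$-supermartingales. For a stopping time $\sigma\le b$, with $b$ constant,

$$Z_\sigma=E_x\{\Phi_{\sigma+t_0}\mid\mathcal H_\sigma\}\le\frac1{t_0}E_x\Big\{\int_0^{b+t_0}\Phi_s\,ds\ \Big|\ \mathcal H_\sigma\Big\}.$$

Thus $Z$ is of class (DL), and $Z+C$ is a martingale for a predictable increasing process $C$ with $C_0=0$. Since $E_xZ_t=F_z(t_0+t)$, we have $E_x\int1_N\,dC>0$.

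*Step 3: Truncation.* For $n>\psi(x)$, let $C^n$ be the corresponding increasing process for $Z^n_t=e^{-t}(\psi\wedge n)(X_t)$. Let $\sigma_n=\inf\{t:\psi(X_t)>n\}$. Then $\sigma_n\uparrow\infty$ a.s.

The process $Z-Z^n$ stopped at $\sigma_n$ vanishes before $\sigma_n$ and is nonnegative at $\sigma_n$, so it is increasing. Its compensator is $C^n-C$ stopped at $\sigma_n$. Hence $dC^n\ge dC$ on $(0,\sigma_n]$, and $E_x\int1_N\,dC^n>0$ for some $n$.

*Step 4: The Cox time.* By Meyer's representation theorem, every bounded 1-excessive function has the form $y\mapsto E_y\int_0^\infty e^{-t}dA_t$ for a finite predictable additive functional $A$; see [3, Section IV.4] and [19]. Apply this to $\psi\wedge n$. Uniqueness of the Doob–Meyer decomposition gives $dC^n_t=e^{-t}dA_t$. The Cox time $\tau$ of $A$ is positive and satisfies

$$P_x(\tau\in N)=E_x\int1_N(t)\,d(1-e^{-A_t})>0,$$

because $d(1-e^{-A})$ and $dA$ are equivalent measures on every path. So (e) fails. $\square$

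### 2.2. Proofs of Theorem 1.2 and Corollary 1.1

*Proof of Theorem 1.2*(i). By (1) and the monotone class theorem, every $\mathbb G$-predictable process agrees on $(0,\tau]$ with an $\mathbb F$-predictable process.

In turn, every $\mathbb F$-predictable process $H$ agrees on $(S,T]$ with an $\mathcal F_S\otimes\mathcal B(\mathbb R_+)$-measurable process $J$. It suffices to check this for $H=1_B1_{(u,\infty)}$ with $B\in\mathcal F_u$. By (2), $B$ agrees on $\{S\le u<T\}$ with some $B'\in\mathcal F_S$. We may then take

$$J=(1_{B\cap\{u<S\}}+1_{B'\cap\{S\le u\}})\,1_{(u,\infty)}.$$

The measure $Q$ is carried by $(S,\infty)$, where $\bar Q(t)\ge Q([t,\infty))$. Hence $\bar Q>0$ holds $Q$-a.e. For $H\ge0$, conditioning on $\mathcal F_S$ gives

$$E\{H_\tau;\ S<\tau\le T,\ \tau<\infty\}=E\int J_t\,Q(dt)=E\int H_t1_{\{S<t\le\tau\wedge T\}}\frac{Q(dt)}{\bar Q(t)}.\tag{7}$$

The process $\int_{(0,t]}Q(ds)/\bar Q(s)$ is $\mathcal F_S$-measurable and vanishes on $[0,S]$, so it is $\mathbb F$-predictable. Stopped at $\tau\wedge T$, it is $\mathbb G$-predictable. This proves (3).

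Now put

$$N=\{t>S:\ h^{-1}Q((t-h,t+h))\to\infty\text{ as }h\downarrow0\}.$$

This set is $\mathcal F_S\otimes\mathcal B(\mathbb R_+)$-measurable, has null sections, and carries the singular part of $Q$. By (7), $E\int_{(S,T]}1_N\,d\Lambda=EQ(N)$. So an intensity forces $Q(N)=0$ a.s. The converse is clear from (3).

*Proof of Theorem 1.2*(ii). We have $EQ(N)\le P(S<\tau,\ \tau\in N)$.

In the first case, $S$ and $N$ are $\mathcal H_S$-measurable. By (M), the conditional probability of $\{\tau\in N\}$ given $\mathcal H_S$ on $\{S<\tau\}$ is the mass that the $P_{X_S}$-law of $\tau$ gives to the null set $N-S\subset(0,\infty)$. This mass is zero.

In the second case, $N(\omega)=\{t:(\omega,t,X_\tau(\omega))\in\tilde B\}$ a.s., for a set $\tilde B$ measurable with respect to the product of $\mathcal H_S$ and the Borel sets. Delete from $\tilde B$ all $(\omega,t,y)$ with $t\le S(\omega)$, and all those for which the $t$-section at $(\omega,y)$ is not null. This does not change $N$. Now (M) and Theorem 1.1(c) give $P(S<\tau,\ \tau\in N)=0$. $\square$

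*Proof of Corollary 1.1.* The filtration of a marked point process, with any initial $\sigma$-field, jumps locally from $T_n$ to $T_{n+1}$. Its $\sigma$-field at $T_n$ is generated by the initial one and the samples up to $T_n$ [14]. So Theorem 1.2(ii) gives sufficiency.

For necessity, take $T_1=\infty$ and $S=0$. Then $Q$ is the law of $\tau$ or, for the insider, its conditional law given $X_\tau$. The default times used to prove that (d) or (e) implies (a) were positive, so Theorem 1.1 applies. $\square$

### 2.3. Proof of Theorem 1.3

We first check that the filtration generated by $(g_t,X_{g_t})$ is a sampling filtration. The time $d_r=\inf\{t:g_t>r\}$ is a stopping time, and $(g,X_g)$ is constant on $[r,d_r)$. So (2) holds for the raw filtration $(\mathcal F^0_t)$. If $B\in\mathcal F^0_{t+}$ with $t\ge r$, choose $B_n\in\mathcal F^0_r$ agreeing with $B$ on $\{t+1/n<d_r\}$. Then $\liminf B_n$ agrees with $B$ on $\{t<d_r\}$. Thus (2) holds for the usual augmentation.

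Now let $\mathbb F$ be any sampling filtration. The complement of $M^-$ in $(0,\infty)$ is the union of the intervals $(r,d_r]$ over rational $r\ge0$. Theorem 1.2 applies on each of them, so it remains to study $M^-$.

The set $M^-$ and the process $W_t=\lim_{s\uparrow t}X_{g_s}$ are $\mathbb F$-predictable, and $W_t=X_{t-}$ on $M^-$. Put $\Delta=\Gamma\cup\{a=0\}$, and split $M^-$ into the predictable sets

$$I_1=M^-\cap\{W\notin\Delta\},\qquad I_2=M^-\cap\{W\in\Delta\}.$$

Since $X$ is Markov for $\mathbb H$, martingales of its natural filtration are $\mathbb H$-martingales. So the Lévy system also compensates the jumps in $\mathbb H$. For $\mathbb F$-predictable $H\ge0$,

$$\begin{aligned}E\{H_\tau;\ \tau\in I_1\}&=E\sum_{0<t\le\tau}H_t1_{I_1}(t)1_\Gamma(X_t)\\&=E\int_0^\tau H_t1_{I_1}(t)K(W_t,\Gamma)\,dU_t\\&=E\int_0^\tau H_t1_{I_1}(t)\frac{K(W_t,\Gamma)}{a(W_t)}\,dt.\end{aligned}$$

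Each nonzero term of the sum corresponds to a jump, because $X_{t-}\notin\Gamma$ on $I_1$. Thus $\tau$ has the stated intensity on $I_1$.

The set $I_2\cap(0,\tau]$ a.s. has Lebesgue measure zero. Indeed, $X_{t-}=X_t$ for all but countably many $t$, the process avoids $\Gamma$ on $(0,\tau)$, and

$$\int1_{\{a(X_t)=0\}}\,dt=\int1_{\{a(X_t)=0\}}a(X_t)\,dU_t=0.$$

So $1_{I_2}\,d\Lambda$ is singular. Its expected total mass is $P(\tau\in I_2)$, which is the left side of (4). $\square$

### 2.4. Proof of Theorem 1.4

Write $\mu_t=P_t(0,\cdot)$ and $p(x)=P_x(X_\tau=0)$. We use the following known facts; see [2, Theorem VI.19] and [11, Theorem 3.1 and the proof of Lemma 4.1]. If $X$ creeps, then $p(x)>0$ for all $x>0$, and

$$\lim_{x\downarrow0}P_x(\tau<t,\ X_\tau=0)=1\qquad\text{for every }t>0.\tag{8}$$

*Proof of* (i). By Theorem 1.2, it suffices to show that $\tau$ has a density under every $P_y$. If each $\mu_t$ has a density, this follows from Theorem 1.1.

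Suppose instead that $X$ does not creep. Then $X_\tau<0$ a.s. on $\{0<\tau<\infty\}$. For $y>0$ this is the definition, and for $y=0$ it follows from Blumenthal's law and the strong Markov property. For $y<0$ we have $\tau=0$. As in [6], the compensation formula gives

$$P_y(\tau\in dt)=E_y\{1_{\{t<\tau\}}\Pi((-\infty,-X_t))\}\,dt,\qquad t>0,$$

where $\Pi$ is the Lévy measure.

*Proof of* (ii). Now $X$ creeps, and $\mu_t(A)>0$ for some $t>0$ and some null set $A$. For each $u$ we have $\int\mu_u(x+A)\,dx=0$. So, for almost every $x$, the set $\{u\in(0,t):\mu_{t-u}(x+A)>0\}$ is null. For such $x>0$, the strong Markov property at $\tau$ gives

$$\mu_t(A)=P_x(X_t\in x+A)\le1-P_x(\tau<t,\ X_\tau=0)+s(x).$$

By (8), $s$ is not identically zero on $(0,\infty)$.

Let $0<y<x$ and start from $x$. The first passage time below $x-y$ has the $P_y$-law of $\tau$. With probability $p(y)$ this passage is by creeping, and the remaining time until $\tau$ is then independent with the $P_{x-y}$-law of $\tau$. The singular mass of a convolution is at most the product of the singular masses. Therefore

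$$s(x)\le1-p(y)+s(y)s(x-y).\tag{9}$$

Letting $y\downarrow0$ gives $s(x)\le\liminf_{y\downarrow0}s(y)$ for all $x>0$. Thus $\ell=\lim_{y\downarrow0}s(y)$ exists and equals $\sup s>0$. Taking $x=2y$ in (9) gives $\ell\le\ell^2$, so $\ell=1$.

Choose $\delta>0$ with $s>0$ on $(0,\delta)$, and fix $x>0$. With positive probability, $X$ spends positive time in $(0,\delta)$ before $\tau$. This follows from right-continuity if $x<\delta$, and otherwise from creeping to the level $\delta/2$. So, for Poisson sampling at rate $\kappa$,

$$P_x(T_1<\tau,\ 0<X_{T_1}<\delta)>0.$$

With $S=T_1$ and $T=T_2$, we have

$$Q(S+du)=P(\tau>S\mid\mathcal F_S)\,e^{-\kappa u}\,P_{X_S}(\tau\in du).$$

This measure has a singular part with positive probability. Theorem 1.2(i) completes the proof. $\square$

### 2.5. Proof of Theorem 1.5

The position of our process will determine the time up to an error with a singular law. That law is itself random, and averaging over it removes the singularity. Lacunary jump sizes go back to Orey [18].

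*Construction.* Put

$$q_n=2^{n^3},\qquad k_n=n^9,\qquad \varepsilon_0=1,\qquad \varepsilon_n=\varepsilon_{n-1}/q_n,\qquad b_l=2^{-l^2}.$$

A *word of level $n$* is an element $w$ of $\{0,\dots,q_n-1\}^{k_n}$. List all words in order of level, so that the $i$th word has level at most $i$.

Independently for each $n\ge1$, marks of level $n$ arrive at rate $n$. Each mark consists of a uniform word $w$ of level $n$ and an independent uniform index $j\le k_n$. Let $c_i(v)$ count the marks in $[0,v]$ that carry the $i$th word. Let $\xi_1,\xi_2,\dots$ be unit Poisson processes and let $\sigma$ be a gamma subordinator. These processes and the marks are all independent. Define

$$A_v=\sum_ib_{2i}c_i(v),\qquad B_v=\sum_{\text{marks in }[0,v]}\varepsilon_nw_j,\qquad Y_r=\sum_ib_{2i-1}\xi_i(r).$$

All three series have finite mean, and $(A,B)$ is a bivariate subordinator. By subordination,

$$X_t=A(\sigma_t)+Y\big(t+B(\sigma_t)\big)\tag{10}$$

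is a subordinator. We write $\gamma_t$ for the density of $\sigma_t$.

*Singularity.* By Chebyshev's inequality, the Borel–Cantelli lemma and the law of large numbers, the following hold a.s. for all $v$ and $r$:

- For large $n$, at most $n^2$ marks of level $n$ arrive in $[0,v]$.
- For large $i$, $c_i(v)\le i^2$ and $\xi_i(r)\le i^2$.
- $n^{-1}\sum_{i\le n}\xi_i(r)\to r$.

Define the digits $\delta_l(y)=\lfloor y/b_l\rfloor\bmod 2^{2l-1}$. Suppose that $y=\sum_lb_le_l$, with nonnegative integers $e_l$ such that $e_l\le l^2$ for large $l$. Then $\delta_l(y)=e_l$ for large $l$, because $b_{l-1}/b_l=2^{2l-1}$ and $\sum_{j>l}j^2b_j<b_l$ eventually.

So for $y=A_v+Y_r$, the digits $\delta_{2i}(y)$ eventually equal $c_i(v)$, and

$$\rho(y):=\limsup_n\frac1n\sum_{i\le n}\delta_{2i-1}(y)=r.$$

Given any $y$ and $n$, take $\delta_{2i}(y)$ copies of the $i$th word, for each word of level $n$. Let $V_n(y)$ be the set of sums obtained by choosing one letter from each copy. If there are at most $n^2$ copies, put

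$$\Xi_n(y)=\varepsilon_{n-1}\mathbb Z+\varepsilon_nV_n(y)+[0,n^3\varepsilon_n].$$

Otherwise put $\Xi_n(y)=\varnothing$. This set covers at most a fraction $k_n^{n^2}n^3/q_n$ of each period, and that fraction tends to $0$. By Fatou's lemma, $\Xi(y)=\liminf_n\Xi_n(y)$ is null. Membership in $\Xi(y)$ is jointly Borel.

Almost surely, $\Xi^v:=\Xi(A_v+Y_r)$ does not depend on $r$, and it contains $B_v$. To see the latter, take $n$ large. The levels below $n$ contribute a multiple of $\varepsilon_{n-1}$ to $B_v$. Level $n$ contributes a point of $\varepsilon_nV_n$. The higher levels contribute at most $\sum_{l>n}l^2\varepsilon_{l-1}\le n^3\varepsilon_n$.

Hence the Borel set $C_t=\{y:\rho(y)-t\in\Xi(y)\}$ contains $X_t$ a.s. On the other hand, since $\Xi^v$ is null,

$$R(0,C_t)=\int_0^\infty dv\ E\int_0^\infty e^{-s}\gamma_s(v)1_{\{s+B_v-t\in\Xi^v\}}\,ds=0.$$

Thus $P_t(0,\cdot)\perp R(0,\cdot)$. By (6), the process does not have transition densities from $0$.

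*Densities of default times.* Let $w^{(n)}$ be the word of the first mark of level $n$, and put

$$\pi_n=\frac1{k_n}\sum_{j\le k_n}\delta_{\varepsilon_nw^{(n)}_j},\qquad \nu_p=\pi_{p+1}*\pi_{p+2}*\cdots,$$

where $\delta$ now denotes a point mass. The next lemma is proved in the Appendix.

**LEMMA 2.2.** *For every bounded null set $N\subset(0,\infty)$, there are random variables $\zeta_p$ such that $\sup_u\nu_p(u-N)\le\zeta_p$ and $E\zeta_p\to0$.*

Fix such an $N$, a default time $\tau$ and a starting point $x$. Put $\varphi(s,y)=P_y(s+\tau\in N)$. By Lemma 2.1 with $B=N\times E$, and by (10), it suffices to prove that

$$\int_0^\infty dv\int_0^\infty\gamma_s(v)\,E\varphi(s,x+A_v+Y_{s+B_v})\,ds=0.$$

For fixed $v>0$, we show that the inner integral vanishes even without the factor $\gamma_s(v)$. After the substitution $r=s+B_v$, this reduces to showing that, for each $r>0$,

$$E\{1_{\{B_v<r\}}\varphi(r-B_v,\ x+A_v+Y_r)\}=0.\tag{11}$$

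Let $\mathcal W$ be generated by $Y$ and by the arrival times and words of all marks, but not their indices. Then $A_v+Y_r$ is $\mathcal W$-measurable. Let $\kappa$ be the law of $\tau$ under $P_{x+A_v+Y_r}$. The left side of (11) is at most

$$E\int_{[0,\infty)}\kappa(du)\,P(B_v\in r+u-N\mid\mathcal W).$$

Let $\Omega_p\in\mathcal W$ be the event that every level $n>p$ has a mark in $[0,v]$. On $\Omega_p$, the conditional law of $B_v$ given $\mathcal W$ is the convolution of $\nu_p$ with another probability measure. So the last display is at most

$$P(\Omega_p^c)+E\zeta_p\le\sum_{n>p}e^{-nv}+E\zeta_p.$$

This tends to $0$ as $p\to\infty$, which proves (11). The assertion on intensities follows from Theorem 1.2(ii). $\square$

## 3. Examples

*The setting of Guo and Zeng* [13]. Let $X$ be a Brownian motion started at $x>0$, and let $\tau$ be its hitting time of $0$. Take $S=0$, and take the next sample at $T=1$ if $X_1>2$ and at $T=2$ otherwise. The function $f(t)=P(\tau>t\mid T>t)$ of [13] jumps at $t=1$, because $P(\tau>1\mid X_1)$ is a nondecreasing and nonconstant function of $X_1$. So the absolute continuity hypothesis of [13] fails. Nevertheless, (3) gives an intensity before $\tau\wedge T$, namely

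$$\frac{P(\tau\in dt)/dt}{P(\tau\ge t)}\quad(t\le1),\qquad\qquad \frac{P(\tau\in dt,\ X_1\le2)/dt}{P(\tau\ge t,\ X_1\le2)}\quad(1<t\le2).$$

*The setting of Duffie and Lando* [8]. Independent observation noise can be included in $\mathbb H$. Theorem 1.2(ii) then gives an intensity for every Borel default region and all sampling times that are $\mathbb H$-stopping times increasing to infinity. This applies, for instance, to any Lévy process in $\mathbb R^d$ with a nondegenerate Gaussian part, with no condition on its jumps.

*Observation on a level set* (compare Sezer [21]). Let $X$ and $\tau$ be as in the first example. For a closed set $C\subset\mathbb R$, let $M=\{0\}\cup\{t:X_t\in C\}$. Here $X_{\tau-}\in\Gamma=\{0\}$. By continuity of the paths, $\tau\in M^-$ exactly when $C$ accumulates at $0$ from above. Theorem 1.3 shows that $\tau$ has an intensity if and only if $C\cap(0,\epsilon)=\varnothing$ for some $\epsilon>0$.

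*A pure jump process with a predictable default.* The driftless subordinator $Y$ of Section 2.5 satisfies $\rho(Y_r)=r$ for all $r$ a.s. It therefore hits the Borel set $\{\rho=1\}$ exactly at time $1$. So absence of creeping, which suffices for barriers, does not suffice for general Borel sets.

## 4. Conclusions

Transition densities guarantee an intensity for every default time and every discrete sampling. They are necessary for the insider, and also for the ordinary observer under (L). For hitting times, the only further obstruction created by accumulating samples is the event in (4). For Lévy barriers, Theorem 1.4 gives a complete dichotomy.

Two questions are not settled here. The converse under (L) uses Cox times, and we do not know whether hitting times of Borel sets alone would suffice. Without (L), Theorem 1.5 shows that property (e) defines a strictly larger class of processes, and we have no description of that class in terms of the semigroup.

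## APPENDIX A: PROOF OF LEMMA 2.2

The argument combines a martingale approximation with a union bound over translates, in the manner of Shmerkin and Suomala [20].

Let $N\subset O\subset(0,b)$ with $O$ open and $b$ constant, and put $f=1_O$. Let $\ell_n$ be the uniform law on $[0,\varepsilon_n]$, and let $u_n=E\pi_n$ be the uniform law on $\varepsilon_n\{0,\dots,q_n-1\}$. Since $u_n*\ell_n=\ell_{n-1}$, telescoping gives

$$\pi_{p+1}*\cdots*\pi_n*\ell_n=\ell_p+\sum_{i=p+1}^n\pi_{p+1}*\cdots*\pi_{i-1}*(\pi_i-u_i)*\ell_i.$$

The left side converges weakly to $\nu_p$, and $u-O$ is open. Convolution with a probability measure does not increase the supremum norm. Therefore

$$\sup_u\nu_p(u-N)\le\frac{|O|}{\varepsilon_p}+\sum_{i>p}\Delta_i,\qquad \Delta_i:=\|f*\ell_i*(\pi_i-u_i)\|_\infty,\tag{12}$$

where $|O|$ is the Lebesgue measure of $O$.

The function $f*\ell_i$ takes values in $[0,1]$ and is $\varepsilon_i^{-1}$-Lipschitz. So $h_i=f*\ell_i*(\pi_i-u_i)$ is bounded by $1$, is $2\varepsilon_i^{-1}$-Lipschitz, and vanishes outside $[0,b+1]$.

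At a fixed point $u$, the value $h_i(u)$ is the centered average of $k_i$ independent variables with values in $[0,1]$. Hoeffding's inequality gives

$$P(|h_i(u)|>i^{-2})\le2\exp(-2k_ii^{-4})=2e^{-2i^5}.$$

Apply this on a grid of mesh $\varepsilon_ii^{-2}$ in $[0,b+1]$. Since $\varepsilon_i\ge2^{-i^4}$, the grid has at most $(b+2)i^22^{i^4}$ points. With the Lipschitz bound, we obtain

$$E\Delta_i\le3i^{-2}+2(b+2)i^22^{i^4}e^{-2i^5}.$$

These bounds are summable and do not depend on $O$. For each $p$, choose $O$ with $|O|\le\varepsilon_p/p$, and let $\zeta_p$ be the right side of (12). Then $E\zeta_p\to0$. $\square$
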